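\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\nparagraph}[1]{\vskip.2cm\textit{#1}.}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hc}{\mathrm{h.c.}}
\newcommand{\su}{\mathfrak{s}}
\newcommand{\slc}{\mathfrak{s}_{\mathbb C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Approximation of environments by oscillator baths]{Approximation of
quantum environments by baths of linearly coupled oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether the environment of a finite quantum system can be replaced by
linearly coupled thermal oscillators, with an arbitrarily small change in the
multi-time correlation functions of the system. We prove that this is always
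possible if the oscillators may have two different temperatures. We then
determine what can be obtained with a single temperature. Among environments
whose loss of fidelity is at most quadratic for short times, the limits are
exactly the thermal Gaussian environments and the limits of finite-dimensional
environments at infinite temperature. In particular, every unpolarized spin
bath is a limit of equilibrium oscillator baths, whatever its coupling
strength, while a single polarized spin need not be.
\end{abstract}

\keywords{Oscillator bath; Spin bath; Caldeira-Leggett model; Singular
perturbation; Gaussian noise; Quantum stochastic processes}

\maketitle

\section{Introduction}

The surroundings of a quantum system with $d$ levels, such as a molecular magnet
or a superconducting circuit, are usually too complicated to be modelled in
detail. The standard remedy is to replace them by harmonic oscillators that are
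coupled linearly to the system. The total Hamiltonian is then
\begin{equation}
\label{eq:bath}
	H=h+\sum_k\omega_k\,b_k^\dag b_k+
	\sum_k\left(G_kb_k^\dag+G_k^\dag b_k\right),
\end{equation}
where $h=h^\dag$ and $G_k$ are $d\times d$ matrices and $\omega_k>0$. Initially
the modes are independent of each other and of the system, and the $k$th mode is
in its Gibbs state at a temperature $\theta_k\in[0,\infty)$. As in the
spin-boson model, we take the $G_k$ to be traceless. A multiple of the identity
in $G_k$ would move the rest position of the oscillator away from where it is
prepared, and so turn it into a coherent drive. We call such a model, with
finitely many modes, an \emph{oscillator bath}, and we say that it is in
\emph{equilibrium} if all $\theta_k$ are equal.

The force exerted by an oscillator bath is stationary and Gaussian, so that it
is described completely by its spectrum. Much of the analytical and numerical
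theory of open systems rests on this fact. A real environment may instead
consist of a few strongly coupled nuclear spins, whose force is bounded and far
from Gaussian. The force is not observed directly, however: an experiment sees
only the system. The purpose of this article is to determine how much generality
is lost, as far as the system is concerned, by assuming (\ref{eq:bath}).

\nparagraph{Previous work}
Feynman and Vernon \cite{FV63} and Caldeira and Leggett \cite{CL83} justified
the oscillator model for environments in which each degree of freedom is only
weakly perturbed. This includes baths of many weakly coupled spins \cite{Mak99};
corrections are studied in \cite{HC18}. Outside this regime the matter has been
disputed. Prokof'ev and Stamp \cite{PS00}, whose equation (2.3) is the general
linear coupling in (\ref{eq:bath}), hold that a spin bath cannot in general be
mapped to an oscillator bath, and that the two form distinct universality
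classes. Halataei \cite{Hal17} argues in the other direction, by exhibiting
oscillator baths that reproduce the incoherent relaxation rates of strongly
coupled spin baths.

Matching relaxation rates does not match the dynamics. On the other hand, the
usual way of telling the two models apart is to compare higher cumulants of the
force while the coupling operator is held fixed, as in the noise spectroscopy of
\cite{NPV16}. This leaves open that oscillators with other couplings could have
the same effect. We know of no earlier result that decides the question for the
whole class (\ref{eq:bath}). Arbitrary reduced dynamics can be approximated with
a finite-dimensional environment \cite{vE23}, but the Hamiltonian used there is
time-dependent and its form is unrestricted.

Our constructions use the classical fact that rapid oscillations generate motion
along Lie brackets \cite{KJ88,SL91}. In stochastic analysis this gives the
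anomalous Wong-Zakai limits: brackets of any order can be produced by suitably
designed approximations \cite{FO09}, and a bracket drift can arise from
stationary Gaussian noise \cite{FGL15}. We also use the idea of controlling an
oscillator through a finite system to which it is coupled \cite{LE96,KOM20}.
In our problem, however, there is no controller, and the only available drive
is thermal noise. Our converse result requires the removal of high frequency
modes from (\ref{eq:bath}). Ultraviolet limits of such models with a given form
factor are constructed in \cite{HLV25,ALLV25}. Here nothing is given about the
couplings, and all bounds on them must be extracted from the behavior of the
system.

\nparagraph{Statement of the problem}
We describe an environment by the multi-time correlation functions of the system
observables, and we seek the closure of the set of oscillator baths under
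locally uniform convergence of these functions. All parameters in
(\ref{eq:bath}), including $h$ and the temperatures, may vary along a sequence.
Requiring each individual coupling to be weak would change nothing, since a mode
can be split into $r$ copies with couplings $G_k/\sqrt r$.

The answer depends on the number of temperatures. With two temperatures every
environment is a limit (Theorem \ref{thm:two}). With one temperature, which is
allowed to diverge, every finite-dimensional environment in the maximally mixed
state is a limit (Theorem \ref{thm:one}). Apart from these and their limits, an
equilibrium bath can only converge to an environment that is exactly Gaussian
(Theorems \ref{thm:rigid} and \ref{thm:class}). For this last statement we assume
that the loss of fidelity is $O(t^2)$ at short times, as it is whenever the
interaction is bounded. For finite-dimensional environments we obtain a simple
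necessary and sufficient condition.

The results are qualitative. They concern bounded time intervals, and the
frequencies and couplings of the approximating baths diverge as the error tends
to zero. We make no claim that the approximations are efficient.

\section{Preliminaries}

The dimension $d\ge2$ is fixed. We write $M_d$ for the $d\times d$ matrices,
$e_{kl}$ for the matrix units and $\tau=d^{-1}\tr$. The traceless matrices are
denoted by $\slc$ and the Hermitian ones among them by $\su$. We fix a basis
$(F_a)$ of $\su$ with $\tau(F_aF_b)=\delta_{ab}$. The Pauli matrices
$\sigma_1,\sigma_2,\sigma_3$ act on the first two basis vectors of $\mathbb C^d$
and annihilate the others. The \emph{propagator} of a Hamiltonian $H(t)$ is the
solution of $i\dot U_t=H(t)U_t$, $U_0=I$.

\begin{definition}
An \emph{environment} consists of a separable Hilbert space $\mathfrak h$, a
density operator $\rho$ on $\mathfrak h$, and a strongly continuous family of
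unitaries $(U_t)_{t\ge0}$ on $\mathbb C^d\otimes\mathfrak h$ with $U_0=I$. Put
$\varrho=d^{-1}I\otimes\rho$ and $X(t)=U_t^\dag XU_t$ for $X\in M_d$. The
\emph{kernels} of the environment are
$$
	w(X_1,t_1;\ldots;X_m,t_m)=\tr\{\varrho\,X_1(t_1)\cdots X_m(t_m)\}.
$$
Environments with the same kernels are \emph{equivalent}. A sequence of
environments \emph{converges} if, for every $m$ and $X_1,\ldots,X_m$, the kernels
converge locally uniformly in $(t_1,\ldots,t_m)$. An environment is
\emph{finite} if $\dim\mathfrak h<\infty$ and $U_t=e^{-itH}$, and a finite
environment is \emph{unpolarized} if $\rho$ is maximally mixed.
\end{definition}

These are the correlation kernels of \cite{AFL82}. Other initial states of the
system are obtained by inserting a matrix at time zero. We call a kernel
\emph{ordered} if $t_1\le\cdots\le t_j\ge\cdots\ge t_m$ for some $j$. The ordered
kernels carry the same information as the statistics of all sequential
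measurements on the system. If a locally bounded Hamiltonian $k(t)\in M_d$ is
added, then $U_t$ is multiplied on the right by the norm convergent Dyson series
of $U_s^\dag k(s)U_s$. Convergence of environments therefore persists under any
such driving of the system.

We will use the following facts without comment. Convergence is described by a
pseudometric, so a limit of limits is a limit. The kernels do not change if $U_t$
is multiplied on the left by a unitary that acts only on $\mathfrak h$, so we
may pass to an interaction picture. Locally uniform strong convergence of $U_t$,
with trace norm convergence of $\rho$, implies convergence of the kernels.
Finally, a countable convex combination of the kernels of unpolarized finite
environments is a uniform limit of such kernels: take direct sums with suitable
multiplicities.

\begin{lemma}
\label{lem:finite}
Every environment is a limit of finite environments with pure $\rho$.
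\end{lemma}

\begin{proof}
We add a clock as in \cite{How74}. Put $U_x=I$ for $x<0$, and define on
$L^2(\mathbb R;\mathbb C^d\otimes\mathfrak h)$ the unitary group
$(e^{-itH}\Xi)(x)=U_xU_{x-t}^\dag\Xi(x-t)$. Then $e^{itH}Xe^{-itH}$ is
multiplication by $U_xX(x+t)U_x^\dag$. If the clock has a wave function supported
in $[0,\varepsilon]$, the kernels converge to the given ones as
$\varepsilon\to0$. Now purify the state, replace $H$ by $H1_{[-r,r]}(H)$, and
compress this bounded operator by $I\otimes P$, where $P$ has finite rank and its
range contains the state vector. As $P\uparrow I$ and then $r\to\infty$, the
unitary groups converge strongly and locally uniformly.
\end{proof}

\nparagraph{Gaussian environments}
Let $S=(S_{ab})$ be a finite positive matrix-valued measure on $\mathbb R$. On a
Fock space with vacuum $\Omega$ and number operator $N$, let $B_a(t)$ be
Hermitian fields, linear in the creation and annihilation operators, with
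$$
	\langle\Omega|B_a(t)B_b(s)\Omega\rangle=\int e^{-i\omega(t-s)}S_{ab}(d\omega).
$$
The \emph{Gaussian environment} $(h,S)$ has the state $\Omega$ and the
propagator of $h+\sum_aF_aB_a(t)$. This propagator is given on finite particle
vectors by its Dyson series. The environment is \emph{thermal} at temperature
$\theta\in(0,\infty)$ if $S_{ab}(-d\omega)=e^{-\omega/\theta}S_{ba}(d\omega)$, and
at temperature zero if $S$ is supported in $[0,\infty)$.

An oscillator bath is equivalent to a Gaussian environment by the doubling
construction of \cite{AW63}. A mode $(\omega,G)$ with mean occupation
$n=(e^{\omega/\theta}-1)^{-1}$ is replaced by the two modes
\begin{equation}
\label{eq:double}
	(\omega,\sqrt{1+n}\,G),\qquad(-\omega,\sqrt n\,G^\dag),
\end{equation}
both in the vacuum. We call the result the \emph{vacuum form} of the bath. Its
Hamiltonian $\check H$ is again given by (\ref{eq:bath}), now with frequencies of
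both signs. Finite particle vectors are analytic for $\check H$, so they form a
core. A vacuum mode $(\omega,\sum_ag_aF_a)$ contributes
$\bar g_ag_b\,\delta_\omega$ to $S_{ab}$. An equilibrium bath is thus a thermal
Gaussian environment.

\begin{lemma}
\label{lem:cont}
Suppose that $h_n\to h$, that $\sup_n\tr S_n(\mathbb R)<\infty$, and that
$S_n\to S$ vaguely. Then $(h_n,S_n)$ converges to $(h,S)$. In particular, every
thermal Gaussian environment is a limit of equilibrium oscillator baths.
\end{lemma}

\begin{proof}
We bound the Dyson series uniformly and then pass to the limit in each term, as
is done for Markov limits in \cite{AFLu90,GvH07}. Let $t_i\le T$ and
$\|X_i\|\le1$, and expand the $2m$ unitaries in a kernel. The Hamiltonian creates
at most one particle and is bounded by $L(N+1)^{1/2}$, with $L$ independent of
$n$. The terms of total order $q$ are therefore bounded by $(2mLT)^q/\sqrt{q!}$,
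which is summable.

By Wick's lemma each term is a finite combination of integrals, over products of
simplices in $[0,T]^q$, of products of covariances in disjoint pairs of
variables. The covariances are uniformly bounded. They converge when tested
against $\phi(t)\psi(s)$ with $\phi,\psi\in L^1$, because Fourier transforms of
integrable functions vanish at infinity. Their products thus converge weak$^*$ in
$L^\infty([0,T]^q)$. The indicator functions of the domains of integration form
a compact subset of $L^1$, so the convergence is uniform in the $t_i$.

For the last assertion, approximate $S$ on $[0,\infty)$ by finite sums of rank
one atoms in $(0,\infty)$, using only half of $S(\{0\})$ if $\theta>0$. Each such
atom, together with its thermal reflection, is of the form (\ref{eq:double}).
\end{proof}

\begin{lemma}
\label{lem:bounded}
Suppose that $(h,S)$ has the same ordered kernels as an environment for which
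$\|U_t-U_s\|\le L|t-s|$. Then $S=0$.
\end{lemma}

\begin{proof}
Fix $a$ and put $t_j=j\varepsilon$. In any environment
$$
	A_j:=\frac1d\sum_{k,l}(e_{kl}F_a)(t_j)\,e_{lk}(t_{j-1})
	=U_{t_j}^\dag Y_jU_{t_{j-1}},\qquad
	Y_j=(\tau\otimes\mathrm{id})(F_aU_{t_j}U_{t_{j-1}}^\dag).
$$
The expectation of $|A_p\cdots A_1|^2=|Y_p\cdots Y_1|^2$ is a sum of ordered
kernels. In the second environment it is at most $(\|F_a\|L\varepsilon)^{2p}$,
since $\tau(F_a)=0$. In the Gaussian environment the Dyson series of $Y_j$ starts
at first order. The bound in the preceding proof then shows that
$$
	\varepsilon^{-p}\,Y_p\cdots Y_1\Omega\xrightarrow{\varepsilon\to0}
	(-i)^p\,(\tau(F_ah)+B_a(0))^p\,\Omega .
$$
The $L^{2p}$ norms of a Gaussian variable of variance $S_{aa}(\mathbb R)$ are
thus bounded in $p$, and the variance must vanish.
\end{proof}

\section{High frequency limit ($R\to\infty$)}

All our approximations are built from one second order averaging lemma. For
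matrices it is well known \cite{KJ88,SL91}.

\begin{lemma}
\label{lem:avg}
Let $K(t)=K(t)^\dag$ and $Z_1(t),\ldots,Z_r(t)$ be smooth matrix-valued functions.
As $R\to\infty$, the propagator of
$$
	H_R(t)=K(t)+\sqrt R\,\sum_{m=1}^r\left(e^{imRt}Z_m(t)+\hc\right)
$$
converges locally uniformly to that of $K+\sum_mm^{-1}[Z_m,Z_m^\dag]$. The same
holds, with strong convergence, in the presence of finitely many modes, if $K$ is
a smooth matrix-valued function plus a real combination of number operators and
the $Z_m$ are linear in the creation operators.
\end{lemma}

\begin{proof}
Put $Z_{-m}=Z_m^\dag$, $A(s,t)=\sum_{m\ne0}e^{ims}Z_m(t)$ and
$S_1=-\sum_{m\ne0}e^{ims}Z_m/m$. Then $i\partial_sS_1=A$, and the mean of $AS_1$
over $s$ is $\bar A=\sum_{m>0}m^{-1}[Z_m,Z_m^\dag]$. Let $S_2$ be a trigonometric
polynomial in $s$ with $i\partial_sS_2=AS_1-\bar A$. Let $\psi_t$ solve
$i\dot\psi_t=(K+\bar A)\psi_t$. In the second case take $\psi_0$ to have finitely
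many particles; as $K+\bar A$ commutes with $N$, $\psi_t$ stays in a
finite-dimensional space. Define
$$
	\phi_t=\{I+R^{-1/2}S_1(Rt,t)+R^{-1}S_2(Rt,t)\}\,\psi_t .
$$
In $i\dot\phi_t-H_R(t)\phi_t$ the terms of order $\sqrt R$ and of order one
cancel, and what remains is $O(R^{-1/2})$ locally uniformly in $t$. Duhamel's
formula gives the result.
\end{proof}

\nparagraph{Three fast modes}
Consider three modes with total number $N$, and put
$$
	H_\delta=\delta\sum_{j=1}^3a_j\,b_j^\dag b_j,\quad(a_1,a_2,a_3)=(0,1,3),
	\qquad
	\Upsilon=\sum_{j\ne k}[\sigma_j,\sigma_k]\,b_j^\dag b_k .
$$
For a smooth path $u(t)\in\su$ and $\chi>0$ consider the Hamiltonian
\begin{equation}
\label{eq:fast}
	u(t)+3\chi\sigma_3^2+RN+H_\delta+
	\sqrt{\chi R}\,\sum_{j=1}^3\sigma_j(b_j+b_j^\dag).
\end{equation}
The operator $Z=\sqrt\chi\sum_j\sigma_jb_j^\dag$ satisfies
$[Z,Z^\dag]=\chi\Upsilon-3\chi\sigma_3^2$. By Lemma \ref{lem:avg}, in the
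interaction picture of $RN$ the propagator of (\ref{eq:fast}) converges to that of
\begin{equation}
\label{eq:slow}
	u(t)+H_\delta+\chi\Upsilon .
\end{equation}
Emission and absorption have been eliminated, but the system still scatters
quanta from one mode to another. The quanta that are present initially will serve
as the memory of the environment. The next lemma shows that their dynamics can be
prescribed freely by acting on the system.

\begin{lemma}
\label{lem:control}
Restrict all operators to the subspace $N\le N_0$. Let $M$ be Hermitian, commute
with $N$, and be traceless on each eigenspace of $N$. Then $e^{-itM}$ is a locally
uniform limit of paths $e^{itH_\delta}U_t$, where $U_t$ is the propagator of
(\ref{eq:slow}) with $\chi>0$, $\delta\in\mathbb N$, and $u$ smooth and
$2\pi$-periodic.
\end{lemma}

\begin{proof}
The path $e^{itH_\delta}U_t$ is the propagator of
$$
	u(t)+\chi\sum_{j>k}\left(e^{i(a_j-a_k)\delta t}
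	[\sigma_j,\sigma_k]\,b_j^\dag b_k+\hc\right).
$$
Call a smooth $2\pi$-periodic Hamiltonian \emph{attainable} if its propagator is a
locally uniform limit of such propagators. The three numbers $m=a_j-a_k$, $j>k$,
are distinct. Apply Lemma \ref{lem:avg} with $R=\delta$,
$\chi=\varepsilon\sqrt\delta$ and
$$
	Z_m=\varepsilon\,[\sigma_j,\sigma_k]\,b_j^\dag b_k+
	\varepsilon^{-1}\,\overline{v_{jk}(t)}\,\sigma_k,
$$
where the $v_{jk}$ are smooth periodic scalar functions. The second summand
contributes only to $u$. As $[[\sigma_j,\sigma_k],\sigma_k]=4\sigma_j$, we have
$[Z_m,Z_m^\dag]=(4v_{jk}\sigma_jb_j^\dag b_k+\hc)+O(\varepsilon^2)$. Letting
$\varepsilon\to0$, we find that every smooth periodic path in
$$
	\mathcal V_0=\su+\Big\{\sum_{j>k}(c_{jk}\,\sigma_jb_j^\dag b_k+\hc):
	c_{jk}\in\mathbb C\Big\}
$$
is attainable. Let $\mathcal V_{l+1}$ be the real span of $\mathcal V_l$ and
$i[\mathcal V_l,\mathcal V_l]$. A path in $\mathcal V_{l+1}$ is a path in
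$\mathcal V_l$ plus finitely many terms $if(t)[A,B]$ with $A,B\in\mathcal V_l$.
Such a term equals $[Z,Z^\dag]$ for $Z=fA-iB/2$. Lemma \ref{lem:avg}, with integer
$R$, replaces these terms one at a time by periodic paths in $\mathcal V_l$. By
induction, every constant in $\mathcal V=\bigcup_l\mathcal V_l$ is attainable.

It remains to show that $M\in\mathcal V$. For the Jordan algebra argument that
follows, compare \cite{KOM20}. Let $\mathfrak g=\mathcal V+i\mathcal V$, a complex
Lie algebra, and let $\mathcal A$ be the space of operators $A$ on the modes with
$\slc\otimes A\subset\mathfrak g$. As $\slc$ is simple, $A\in\mathcal A$ as soon as
$Q\otimes A\in\mathfrak g$ for one nonzero $Q\in\slc$. Thus $\mathcal A$ contains
$I$ and $b_j^\dag b_k$, $j\ne k$. The identity
$[\sigma_1A,\sigma_2B]=i\sigma_3\{A,B\}$ shows that $\mathcal A$ is closed under
anticommutators. It is therefore closed under powers, and under
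$[[A,B],C]=\{A,\{B,C\}\}-\{B,\{A,C\}\}$. For distinct $j,k,l$ we have
$$
	[[b_j^\dag b_l,b_l^\dag b_k],b_k^\dag b_j]=b_j^\dag b_j-b_k^\dag b_k .
$$
So $\mathcal A$ contains the image of $\mathfrak{sl}_3$ and all powers of its
elements. By polarization and the Poincar\'e-Birkhoff-Witt theorem, these span
the image of the enveloping algebra. The eigenspaces of $N$ in Fock space carry
inequivalent irreducible representations of $\mathfrak{sl}_3$, so $\mathcal A$
consists of all operators commuting with $N$. Finally,
$[\sigma_1A,\sigma_1B]=\sigma_3^2\otimes[A,B]$ shows that
$I\otimes[A,B]\in\mathfrak g$ for $A,B\in\mathcal A$. Hence $\mathfrak g$ contains
every operator that commutes with $N$ and is traceless on its eigenspaces.
\end{proof}

\nparagraph{Classical noise}
A bath does not supply a periodic drive. What it supplies at high temperature is
a \emph{Gaussian noise}, by which we mean a finite sum
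\begin{equation}
\label{eq:noise}
	\xi(t)=\sum_j\left(z_je^{i\nu_jt}Z_j+\hc\right),\qquad
	Z_j\in\slc,\quad\nu_j\in\mathbb R,
\end{equation}
with independent standard complex Gaussian variables $z_j$. The harmonics of a
periodic drive have fixed amplitudes and locked phases, while those of $\xi$ have
neither. They can nevertheless have the same effect.

\begin{lemma}
\label{lem:noise}
Let $u(t)\in\su$ be smooth and $2\pi$-periodic, and let $\varphi$ be uniformly
distributed on $[0,2\pi]$. Then the propagator of $u(t+\varphi)$ is a limit in law,
in $C(\mathbb R_+;SU(d))$, of propagators of Gaussian noises.
\end{lemma}

\begin{proof}
Let $\mathcal N$ be the class of random smooth paths in $\su$ whose propagators are
such limits. It is closed under convergence in law of the propagators. Fix
independent standard complex Gaussians $\alpha,\beta$, and put
$$
	\beta_t=e^{it}\beta,\qquad Y=\alpha e_{12}+\beta_te_{21},\qquad
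	K_0=[Y,Y^\dag]=(|\alpha|^2-|\beta|^2)\,\sigma_3 .
$$
The phase of $\bar\alpha\beta_t$ will be our clock. Let $\mathcal Z$ be a set of
$\slc$-valued polynomials in $(\alpha,\beta_t)$ that is closed under complex
scalar multiples. We call it \emph{admissible} if
\begin{equation}
\label{eq:adm}
	K_0+\sum_j\left(z_je^{i\nu_jt}Z_j(\alpha,\beta_t)+\hc\right)\in\mathcal N
\end{equation}
for all finite families $Z_j\in\mathcal Z$, $\nu_j\in\mathbb R$. Here and below,
each newly introduced Gaussian variable is standard complex and independent of
all the others.

\emph{A first admissible set.}
Let $\zeta=\sum_jc_jz_je^{i\nu_jt}$ and $Z=Y+\bar\zeta\sigma_3$. If $\xi$ is an
independent Gaussian noise, then $\xi+\sqrt R\,(e^{iRt}Z+\hc)$ is again a Gaussian
noise. Moreover $[Z,Z^\dag]=K_0+(\zeta[Y,\sigma_3]+\hc)$. Applying Lemma
\ref{lem:avg} to each sample path, we find that
$$
	\mathcal Z_0=\slc\cup\mathbb CY',\qquad
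	Y'=\tfrac12[Y,\sigma_3]=\beta_te_{21}-\alpha e_{12},
$$
is admissible.

\emph{Commutators.}
An admissible set $\mathcal Z$ remains admissible when we adjoin all $[X,Z]$ with
$X,Z\in\mathcal Z$ and $[X,X^\dag]=0$. To see this, take new Gaussians $x,y$ and put
$Z_*=\varepsilon^{-1}xe^{i\nu t}X+\varepsilon\bar yZ^\dag$. Then
$\sqrt R\,(e^{iRt}Z_*+\hc)$ is a sum of two terms of the kind allowed in
(\ref{eq:adm}), and
$$
	[Z_*,Z_*^\dag]=\left(xy\,e^{i\nu t}[X,Z]+\hc\right)+
	\varepsilon^2|y|^2[Z^\dag,Z].
$$
Let $R\to\infty$ and then $\varepsilon\to0$. By induction on their number, any
finite number of terms $xy\,e^{i\nu t}[X,Z]+\hc$ may be added to (\ref{eq:adm})
without leaving $\mathcal N$. As $r^{-1/2}\sum_{l\le r}x_ly_l$ converges in law to a
standard complex Gaussian, the claim follows. Iterating from $\mathcal Z_0$ and
taking the union, we obtain an admissible set $\mathcal Z_\infty$ that is closed
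under this operation.

\emph{Drifts.}
Let $\mathcal D$ be the real span of the $[Z,Z^\dag]$, $Z\in\mathcal Z_\infty$. By
Lemma \ref{lem:avg}, applied to $zZ$ or to $\bar zZ^\dag$, any finite number of
terms $\pm|z|^2[Z,Z^\dag]$ may be added to (\ref{eq:adm}). The law of large numbers
then gives $K_0+\mathcal D\subset\mathcal N$. But $K_0=[Y',Y'^\dag]\in\mathcal D$, so
$\mathcal D\subset\mathcal N$.

\emph{The size of $\mathcal D$.}
For $|c|=1$ we have
$[ce_{12}+\bar ce_{21},Y']=\bar c\,(\alpha+c^2\beta_t)\sigma_3$. Thus
$\mathcal Z_\infty$ contains the normal matrices $f_c\sigma_3$, where
$f_c=\alpha+c\beta_t$, $|c|=1$. As $[\sigma_3,e_{12}]=2e_{12}$, it contains
$fe_{12}$ for every finite product $f$ of the $f_c$. For distinct $j,k,l$ we have
$[e_{kl}+e_{lk},e_{jk}]=-e_{jl}$ and $[e_{jl}+e_{lj},e_{jk}]=e_{lk}$, so it
contains $fe_{jk}$ for all $j<k$. For $v\in\mathbb R^3$ the matrix
$Q=[v\cdot\sigma,e_{12}]$ satisfies $[Q,Q^\dag]=4v_3\,v\cdot\sigma$, and these
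matrices span the same space as the Pauli matrices. The same computation applies
to every pair $j<k$. Hence $|f|^2\su\subset\mathcal D$. Since
$$
	|f_c|^2=|\alpha|^2+|\beta|^2+2\operatorname{Re}(c\,\bar\alpha\beta_t),
$$
it follows that $\mathcal D$ contains every $\su$-valued polynomial in the real and
imaginary parts of $\bar\alpha\beta_t$.

Now $\bar\alpha\beta_t=|\alpha\beta|\,e^{i(t+\varphi)}$ with $\varphi$ uniform.
Choose such polynomials $p_n$ with $\|p_n(z)-u(\arg z)\|\le1/n$ for
$1/n\le|z|\le n$. Then $p_n(\bar\alpha\beta_t)\to u(t+\varphi)$ uniformly in $t$,
almost surely, and the proof is complete.
\end{proof}

\section{Limit environments}

The three lemmas of the previous section fit together as follows. We place the
Hilbert space of a given finite environment inside the eigenspaces of $N$. Lemma
\ref{lem:control} produces its Hamiltonian by means of a periodic drive. The phase
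of this drive is immaterial, because a thermal state is invariant under
$H_\delta$. By Lemma \ref{lem:noise} the drive may then be replaced by Gaussian
noise, which is supplied by slow thermal modes.

Only the initial state remains to be matched. If one fast mode is hot and the
other two are cold, the state in each eigenspace of $N$ is pure. If all three have
the same temperature, it is maximally mixed in the limit $R\to\infty$. This leads
to our first two results.

\begin{theorem}
\label{thm:two}
Every environment is a limit of oscillator baths in which two modes have
temperature zero and all the other modes have a common temperature.
\end{theorem}

\begin{theorem}
\label{thm:one}
Every unpolarized finite environment is a limit of equilibrium oscillator baths.
\end{theorem}

By Theorem \ref{thm:two}, no finite collection of experiments on the system,
performed with finite precision, can exclude that its environment is stationary
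and Gaussian. A test of Gaussianity must rest on further information, for
instance about the coupling operators or the temperature.

\begin{example}
\label{ex:spin}
Theorem \ref{thm:one} applies to the central spin models of \cite{PS00}, with
arbitrary couplings and interactions between the bath spins, provided that these
spins are initially unpolarized. The simplest case is $d=2$ and
$H=g\,\sigma_3\otimes\sigma_3$ with $g\ne0$. The coherence of the system is then
multiplied by $\cos2gt$. An oscillator bath in which $h$ and all $G_k$ are
multiples of $\sigma_3$ gives a factor $e^{-i\epsilon t-\Gamma(t)}$ with $\epsilon$
and $\Gamma$ real, and such factors cannot converge to $\cos2gt$. It is thus
essential that the oscillators may couple to operators that do not appear in the
original interaction.
\end{example}

\begin{example}
The unitary solution of a Hudson-Parthasarathy equation \cite{HP} defines an
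environment. Theorem \ref{thm:two} therefore covers every Lindblad evolution
together with its multi-time correlations. It also covers scattering of coherent
or single photon input fields, although (\ref{eq:bath}) contains no scattering
term and its modes are thermal.
\end{example}

\section{Limits of equilibrium baths}

The temperature diverges in the proof of Theorem \ref{thm:one}, and the
environment in that theorem is unpolarized. We now show that neither feature is
an artifact. The information that we use is contained in the single function
$$
	\Delta(t)=\Big\{1-\frac1d\sum_{k,l}w(e_{lk},0;e_{kl},t)\Big\}^{1/2}.
$$
If $U_t=I\otimes U_t^0+\sum_aF_a\otimes U_t^a$, then
$\Delta(t)^2=\sum_a\tr(\rho\,U_t^{a\dag}U_t^a)$, which is one minus the
entanglement fidelity of the reduced dynamics. We call an environment
\emph{regular} if $\Delta(t)\le Lt$ for some $L>0$. Environments with a bounded
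interaction are regular, and so are Gaussian environments.

The mechanism behind the next theorem is the following. Modes with frequencies
above the temperature are almost unexcited. If $\Delta$ is small on their time
scale, they can only dress the system slightly and shift its Hamiltonian. At
bounded temperature the remaining modes exert a force of bounded variance, and
such a force stays Gaussian in the limit. If the temperature diverges, the
remaining interaction is small compared to the temperature, so that the initial
state is close to the Gibbs state of the coupled system.

\begin{theorem}
\label{thm:rigid}
Let $\mathsf E_n$ be equilibrium oscillator baths with temperatures $\theta_n$.
Suppose that their kernels $w(X,0;Y,t)$ converge locally uniformly to those of an
environment $\mathsf E$.
\begin{enumerate}
\item If $\theta_n\to\theta<\infty$ and $\mathsf E$ is regular, then a subsequence
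of $\mathsf E_n$ converges to a Gaussian environment that is thermal at
temperature $\theta$.
\item If $\theta_n\to\infty$, then there are unpolarized finite environments
$\mathsf F_n$ such that the difference between any kernel of $\mathsf E_n$ and the
corresponding kernel of $\mathsf F_n$ tends to zero uniformly in the times.
\end{enumerate}
\end{theorem}

Together with Theorem \ref{thm:one}, this gives the classification.

\begin{theorem}
\label{thm:class}
\begin{enumerate}
\item A regular environment is a limit of equilibrium oscillator baths if and only
if it is equivalent to a thermal Gaussian environment or is a limit of unpolarized
finite environments.
\item A finite environment is a limit of equilibrium oscillator baths if and only
if its kernels are invariant under cyclic permutations of the pairs $(X_i,t_i)$.
\item Suppose only that the ordered kernels of equilibrium oscillator baths converge
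to those of a finite environment. Then $w(X,t)=\tau(X)$ in this environment, for
all $X$ and $t$. Unless its reduced dynamics is unitary, the temperatures tend to
infinity.
\end{enumerate}
\end{theorem}

There is no conflict with the weak coupling limit, in which an equilibrium bath
does polarize the system. The reduced dynamics converges there only after a fast
rotation of the system has been removed.

\begin{example}
Let a qubit interact with one bath spin through
$H=g\,(e_{12}\otimes e_{21}+e_{21}\otimes e_{12})$, $g>0$, and let
$\rho=\operatorname{diag}(p,1-p)$. Then $w(\sigma_3,\pi/2g)=2p-1$. For $p\ne1/2$,
no sequence of equilibrium oscillator baths reproduces the statistics of all
sequential measurements on the qubit, whatever the couplings and temperatures. So
two temperatures are necessary in Theorem \ref{thm:two}. For $p=1/2$, and in
Example \ref{ex:spin}, one temperature suffices but it must diverge.
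\end{example}

\section{Proofs}

\subsection{Proof of Theorems \ref{thm:two} and \ref{thm:one}}

By Lemma \ref{lem:finite}, we may assume that the given environment is finite, with
Hilbert space $\mathbb C^q$ and Hamiltonian $H_*$. Its state is a unit vector
$\psi$ in the case of Theorem \ref{thm:two}, and is maximally mixed in the case of
Theorem \ref{thm:one}. Fix $m_0$, $T$ and $0<\varepsilon<1$. Errors refer to the
kernels with $m\le m_0$, $\|X_i\|\le1$ and $t_i\le T$.

\nparagraph{Step 1: embedding the environment}
Give the three fast modes thermal states with mean occupations $(n,0,0)$ in the
first case and $(n,n,n)$ in the second. This state commutes with $N$ and
$H_\delta$. Conditioned on $N=\ell$, it is the number state $|\ell,0,0\rangle$ in
the first case and is maximally mixed in the second. Let
$q_\ell=(\ell+1)(\ell+2)/2$ be the dimension of this eigenspace. Choose $n$ so large
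that $q/q_N\le\varepsilon$ with probability at least $1-\varepsilon$. Then choose
$N_0$ so that $N\le N_0$ with probability at least $1-\varepsilon$.

We define $M$ on each eigenspace with $q_\ell\ge q$ as follows. In the first case,
embed $\mathbb C^q$ isometrically so that $\psi$ is mapped to $|\ell,0,0\rangle$,
and put $M=H_*\oplus0$. In the second case, embed $\lfloor q_\ell/q\rfloor$
orthogonal copies of $\mathbb C^q$, and let $M$ act as $H_*$ for each copy and as
zero on the remainder. On the other eigenspaces put $M=0$. The environment with
Hamiltonian $M$ has error at most $4\varepsilon$. We may subtract a function of $N$
from $M$ without changing the kernels, and so make it traceless on each
eigenspace. In the next two steps all Hamiltonians commute with $N$. We therefore
disregard the subspace $N>N_0$, at a cost of $2\varepsilon$.

\nparagraph{Step 2: a periodic drive}
By Lemma \ref{lem:control}, choose $u,\chi,\delta$ so that
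$\tilde U_t=e^{itH_\delta}U_t$ is within $\varepsilon/4m_0$ of $e^{-itM}$ on
$[0,T+2\pi]$. Let $\varphi\in[0,2\pi]$. If $u(t)$ is replaced by $u(t+\varphi)$ in
(\ref{eq:slow}), the propagator becomes
$$
	U_{t+\varphi}U_\varphi^\dag=e^{-i(t+\varphi)H_\delta}\,
	\tilde U_{t+\varphi}\tilde U_\varphi^\dag\,e^{i\varphi H_\delta}.
$$
The first factor commutes with the system observables and the last one with the
state, so neither affects the kernels. The middle factor is within
$\varepsilon/2m_0$ of $e^{-itM}$. For every $\varphi$, the kernels are thus within
$\varepsilon$ of those in Step 1.

\nparagraph{Step 3: a Gaussian drive}
Let $V_t\in SU(d)$ be the propagator of the drive alone. The propagator of
(\ref{eq:slow}) is $V_t$ times the propagator of
$V_t^\dag(H_\delta+\chi\Upsilon)V_t$. Each kernel, as an element of $C([0,T]^m)$, is
therefore a bounded continuous function of the path $V$. By Lemma \ref{lem:noise}
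there is a Gaussian noise $\xi$ such that the kernels of
$\xi(t)+H_\delta+\chi\Upsilon$, averaged over $\xi$, are within $\varepsilon$ of
the kernels of Step 2, averaged over $\varphi$. We may assume that all $\nu_j>0$ in
(\ref{eq:noise}). Indeed, a vanishing frequency can be perturbed slightly, and
$(z_j,\nu_j,Z_j)$ can be replaced by $(\bar z_j,-\nu_j,Z_j^\dag)$.

\nparagraph{Step 4: the oscillator bath}
Put $\theta=R/\log(1+1/n)$ and $h=3\chi\sigma_3^2$. The bath contains the three
modes of (\ref{eq:fast}), with frequencies $R+a_j\delta$ and couplings
$\sqrt{\chi R}\,\sigma_j$. Their temperatures are $(\theta,0,0)$ in the first case
and $(\theta,\theta,\theta)$ in the second. As $R\to\infty$, their state converges
in trace norm to that of Step 1. For each term of $\xi$ we add a slow mode with
frequency $\nu_j$, temperature $\theta$ and coupling $Z_j/\sqrt{n_j}$, where
$n_j=(e^{\nu_j/\theta}-1)^{-1}$.

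The Gibbs state of this mode is the mixture of the coherent states with amplitude
$\sqrt{n_j}\,\bar z_j$. Condition on the $z_j$, pass to the interaction picture of
the slow modes, and displace them to the vacuum. Their coupling to the system
becomes
$$
	\xi(t)+\sum_jn_j^{-1/2}\left(e^{i\nu_jt}Z_jc_j^\dag+\hc\right),
$$
where the $c_j$ are their annihilators. On vectors in which the slow modes are in
the vacuum, the sum has norm at most $g_R=(\sum_j\|Z_j\|^2/n_j)^{1/2}$. The
evolution without this sum leaves the slow modes in the vacuum. By Duhamel's
formula, dropping the sum changes the kernels by at most $2m_0Tg_R$, which tends
to zero as $R\to\infty$. What is left is (\ref{eq:fast}) with $u=\xi$. By Lemma
\ref{lem:avg} and dominated convergence, its averaged kernels converge to those of
Step 3. For large $R$ the total error is at most $9\varepsilon$, and both theorems
follow.

\subsection{Proof of Theorem \ref{thm:rigid}}

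In Steps 1--3 we consider a single equilibrium bath at temperature $\theta$, in
its vacuum form. Thus $(\omega_k,G_k)$ now denote the modes (\ref{eq:double}). The
constants $c,C$, and those implied by $O(\cdot)$, depend only on $d$.

Given $\lambda>0$, call a mode \emph{high} if $\omega_k>\lambda$ and \emph{low}
otherwise. All negative frequencies are low. Write
$$
	\check H=K+H_{\rm low}+W,
$$
where $K$ consists of $h$ and all terms involving high modes, $H_{\rm low}$ is the
free Hamiltonian of the low modes, and $W$ is their coupling to the system. On the
space of the system and the high modes, $K$ is bounded below and has compact
resolvent. Let $E=E(\lambda)$ be its lowest eigenvalue, and let $E+s(\lambda)$ be
its $d$th lowest eigenvalue, counted with multiplicity. Define
$$
	\eta(\lambda)^2=\sum_k\frac{\|G_k\|^2}{\max(\omega_k,\lambda)^2},\qquad
	\kappa(\lambda)=\eta(\lambda)+\frac{s(\lambda)}{\lambda},\qquad
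	g^2=\sum_{k\ {\rm low}}\|G_k\|^2\le\lambda^2\eta^2 .
$$
Let $\eta_+^2$ be the part of $\eta^2$ that comes from positive frequencies. In
(\ref{eq:double}) the squared norms of the two couplings have ratio
$e^{-\omega/\theta}$, and $e^{-x}\le\max(x,1)^{-2}$ for $x\ge0$. Hence
\begin{equation}
\label{eq:kms}
	\eta^2\le2\eta_+^2\qquad\mbox{if }\lambda\ge\theta .
\end{equation}

Let $J$ be the isometry $v\mapsto v\otimes\Omega$. An operator $Q$ from
$\mathbb C^d$ to $\mathbb C^d\otimes\mathfrak F$, where $\mathfrak F$ is the Fock
space, has components $Q_{\bf n}\in M_d$ in the occupation number basis. We regard it
as a vector in $M_d\otimes\mathfrak F$, with
$\|Q\|_2^2=\sum_{\bf n}\tau(Q_{\bf n}^\dag Q_{\bf n})\le\|Q\|^2$. Let $\Pi$ be the
orthogonal projection that replaces each component by its traceless part. Then
$\Delta(t)=\|\Pi e^{-it\check H}J\|_2$. We put
$$
	\hat\Delta(\lambda)=\lambda\int_0^\infty e^{-\lambda t}\Delta(t)\,dt .
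$$

\nparagraph{Step 1: the dressed system}
Suppose that $\kappa(\lambda)\le c$. We claim that there are an isometry $V$ from
$\mathbb C^d$ into the space of $K$, and a Hermitian matrix $h'$ with extreme
eigenvalues $0$ and $s$, such that
\begin{equation}
\label{eq:dress}
	KV=V(E+h'),\qquad\|V-J\|\le C\eta,\qquad\|J^\dag V-I\|\le C\eta^2 .
\end{equation}
Let $\phi$ be a unit eigenvector of $K$ with eigenvalue $E+x$, where
$x\le s\le\lambda/2$. For each high mode, the pull-through formula \cite{Fro73}
reads
$$
	(K+\omega_k-E-x)\,b_k\phi=-G_k\phi .
$$
Thus $\|b_k\phi\|\le2\|G_k\|/\omega_k$, and
$\|(I-JJ^\dag)\phi\|^2\le\sum_k\|b_k\phi\|^2\le4\eta^2$. Let $V$ be an isometry onto
the span of $d$ lowest eigenvectors, so that $\|(I-JJ^\dag)V\|\le2\sqrt d\,\eta$.
After multiplying $V$ on the right by a unitary, we have $J^\dag V\ge0$. Then
$(J^\dag V)^2=I-V^\dag(I-JJ^\dag)V$, and (\ref{eq:dress}) follows.

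\nparagraph{Step 2: a lower bound on the loss of fidelity}
We show that there are $c_0\in(0,1]$ and $C_0$ such that
\begin{equation}
\label{eq:local}
	\lambda\ge\theta\ \mbox{ and }\ \kappa(\lambda)\le c_0
	\qquad\Longrightarrow\qquad\kappa(\lambda)\le C_0\hat\Delta(\lambda).
\end{equation}
By rescaling time and adding a constant to $h$, we may assume that $\lambda=1$ and
$E=0$. Write $r(A)=(1+iA)^{-1}=\int_0^\infty e^{-t}e^{-itA}dt$. Then
$\|\Pi\,r(\check H)J\|_2\le\hat\Delta(1)$. The resolvent identity gives
$$
	r(\check H)J=Q_0+Q_1-i\,r(\check H)WQ_1,
$$
where $Q_0=r(K)J$ and $Q_1=-i\,r(K+H_{\rm low})WQ_0$. The range of $Q_0$ has no low
quanta and that of $Q_1$ has exactly one. So $\|Q_1\|\le g\le\eta$, and the last
term has norm at most $3\eta^2$. By (\ref{eq:dress}),
$Q_0=Vr(h')+O(\eta)=J+O(\kappa)$. In particular,
\begin{equation}
\label{eq:res}
	r(\check H)J=J+O(\kappa).
\end{equation}

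We compute some components of $Q_0+Q_1$. The range of $V$ reduces $K$, and
$\|(I-VV^\dag)J\|\le C\eta$. The vacuum component is therefore
$$
	J^\dag r(K)J=(J^\dag V)\,r(h')\,(V^\dag J)+O(\eta^2)=I-ih'+O(\kappa^2).
$$
The component with a single quantum, in mode $k$, is
$$
	J^\dag b_k(Q_0+Q_1)=-i\,J^\dag r(K+\omega_k)\,G_kQ_0 .
$$
For a high mode this follows by applying $b_k$ to $(1+iK)Q_0=J$, and for a low mode
it follows from the definition of $Q_1$. Now let $\omega_k>0$. As $K\ge0$, we have
$\|r(K+\omega_k)\|\le|1+i\omega_k|^{-1}$. Using (\ref{eq:dress}) again, we obtain
$J^\dag r(K+\omega_k)=(1+i\omega_k)^{-1}(J^\dag+O(\kappa))$. The component is thus
$$
	\frac{-i}{1+i\omega_k}\,\big\{G_k+O(\kappa\|G_k\|)\big\}.
$$
The matrices $G_k$ are traceless, the traceless part of $h'$ has norm at least
$s/2$, and $|1+i\omega_k|$ is comparable to $\max(\omega_k,1)$. Keeping only these
components and using the triangle inequality in $\ell^2$, we find
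$$
	\hat\Delta(1)\ge c\,(s+\eta_+)-C\kappa^2 .
$$
By (\ref{eq:kms}), this proves (\ref{eq:local}) when $c_0$ is small enough.

\nparagraph{Step 3: a uniform estimate}
We remove the smallness assumption from (\ref{eq:local}) by induction on the scale.
When the threshold is lowered from $\mu$ to $\mu/2$, the operator $K$ acquires the
terms
$$
	\sum_{\mu/2<\omega_k\le\mu}\left\{
	\omega_k\Big(b_k+\frac{G_k}{\omega_k}\Big)^\dag
	\Big(b_k+\frac{G_k}{\omega_k}\Big)-\frac{G_k^\dag G_k}{\omega_k}\right\}
	\ge-2\mu\,\eta(\mu)^2 .
$$
Its $d$th eigenvalue does not increase, as we see by taking trial vectors with the
new modes in the vacuum. Hence $s(\mu/2)\le s(\mu)+2\mu\eta(\mu)^2$. Since also
$\eta(\mu/2)\le2\eta(\mu)$, we have $\kappa(\mu/2)\le6\kappa(\mu)$ whenever
$\kappa(\mu)\le1$.

Put $c_1=c_0/6C_0$. Suppose that $\lambda\ge\theta$ and that
$\hat\Delta(\mu)\le c_1$ for all $\mu\ge\lambda$. There are finitely many modes, so
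$\kappa(2^j\lambda)\le c_0$ for large $j$. If $\kappa(\mu)\le c_0$ and
$\mu\ge\lambda$, then (\ref{eq:local}) gives $\kappa(\mu)\le c_0/6$, and so
$\kappa(\mu/2)\le c_0$. Descending to $\mu=\lambda$, we conclude that
\begin{equation}
\label{eq:apriori}
	\lambda\ge\theta\ \mbox{ and }\ \sup_{\mu\ge\lambda}\hat\Delta(\mu)\le c_1
	\qquad\Longrightarrow\qquad\kappa(\lambda)\le C_0\hat\Delta(\lambda).
\end{equation}

\nparagraph{Step 4: bounded temperature}
We prove the first part of the theorem. The functions $\Delta_n\le1$ converge
locally uniformly to $\Delta$, and $\Delta(t)\le Lt$. For each fixed $\lambda$ we
therefore have $\sup_{\mu\ge\lambda}\hat\Delta_n(\mu)\le2L/\lambda$ for large $n$.
Choose $\lambda_n\to\infty$ so slowly that this holds with $\lambda=\lambda_n$. By
(\ref{eq:apriori}), the splitting of $\mathsf E_n$ at $\lambda_n$ eventually satisfies
\begin{equation}
\label{eq:tight}
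	\eta\le2C_0L/\lambda_n,\qquad g\le2C_0L,\qquad\|h'\|\le2C_0L .
\end{equation}
Let $H'=h'+H_{\rm low}+W$ act on the system and the low modes only, and let $N$ be
the number of low quanta. Extend $V$ by the identity on the low modes. For
$X\in M_d$ we have $\|XV-VX\|\le C\eta\|X\|$ by (\ref{eq:dress}). It follows that
$$
	\|\{(\check H-E)V-VH'\}\phi\|=\|(WV-VW)\phi\|\le C\eta g\,\|(N+1)^{1/2}\phi\| .
$$
Differentiating the expectation of $N$ gives
$$
	\|(N+1)^{1/2}e^{-itH'}\phi\|\le\|(N+1)^{1/2}\phi\|+g|t|\,\|\phi\| .
$$
Consider a kernel of $\mathsf E_n$ with $\|X_i\|\le1$ and $t_i\le T$. Replace the
vacuum of the high modes by $V$, and move $V$ through the $m$ matrices and, by
Duhamel's formula, through the $2m$ unitaries. We obtain the corresponding kernel
of $H'$, with an error at most $Cm^2(1+gT)^2\eta$. This tends to zero by
(\ref{eq:tight}).

The Hamiltonian $H'$ defines a Gaussian environment $(h_n',S_n')$, where $S_n'$ is
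the spectral measure of $\mathsf E_n$ restricted to $(-\infty,\lambda_n]$. Its total
trace is at most $g^2$. Along a subsequence, $h_n'\to h'$ and $S_n'\to S$ vaguely.
Lemma \ref{lem:cont} shows that $\mathsf E_n$ converges to $(h',S)$ along this
subsequence. The thermal relation at temperature $\theta_n$ holds for $S_n'$ on
$[-\lambda_n,\lambda_n]$. If $\theta>0$ it passes to the limit on $\mathbb R$. If
$\theta=0$ it shows that $S$ vanishes on $(-\infty,0)$. This proves the first part.

\nparagraph{Step 5: comparison with the Gibbs state}
From now on $\theta_n\to\infty$. For $\mu\ge\theta_n$ and any $t_0>0$ we have
$\hat\Delta_n(\mu)\le\sup_{t\le t_0}\Delta_n(t)+e^{-\theta_nt_0}$. As $\Delta$ is
continuous and $\Delta(0)=0$, it follows from (\ref{eq:apriori}) that
$\kappa_n(\theta_n)\to0$. Let $\gamma_n$ be the Gibbs state of the full Hamiltonian
(\ref{eq:bath}) of $\mathsf E_n$ at temperature $\theta_n$. We claim that
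\begin{equation}
\label{eq:gibbs}
	\|\gamma_n-\varrho_n\|_1\to0 .
\end{equation}

For this step, drop the index $n$ and normalize so that $\lambda=\theta=1$ and
$E=0$. Let $H_B$ be the free Hamiltonian of the original modes. The doubling
construction identifies $M_d\otimes\mathfrak F$ with the Hilbert-Schmidt operators
on the original space. Under this identification $J$ becomes $\varrho^{1/2}$, and
$e^{-it\check H}$ becomes $Q\mapsto e^{-itH}Qe^{itH_B}$. By H\"older's inequality,
$e^{-zH}e^{-(1/2-z)H_B}$ is bounded in Hilbert-Schmidt norm for
$0\le\operatorname{Re}z\le1/2$. Hence $J$ lies in the domain of $e^{-\check H/2}$,
and $e^{-\check H/2}J$ is a positive multiple of $\gamma^{1/2}$. This is the usual
formula for a perturbed KMS vector \cite{DJP03}.

The function $f(z)=\int e^{-zx}\nu(dx)$, where $\nu$ is the spectral measure of
$\check H$ in $J$, is thus analytic for $0<\operatorname{Re}z<1$ and continuous up
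to the boundary. For imaginary $z$, the Dyson series in $W$ and Wick's lemma for
the low modes give
\begin{multline*}
	f(z)=\sum_{p\ge0}z^{2p}\int_{1>u_{2p}>\cdots>u_1>0}du\sum_{a_1,\ldots,a_{2p}}
	\ \sum_{\rm pairings}\ \prod_{{\rm pairs}\ i>j}C_{a_ia_j}(z(u_i-u_j))\\
	\times\tau\big(J^\dag e^{-z(1-u_{2p})K}F_{a_{2p}}\cdots
	e^{-z(u_2-u_1)K}F_{a_1}e^{-zu_1K}J\big),
\end{multline*}
where $C_{ab}(z)=\int_{\omega\le1}e^{-z\omega}S_{ab}(d\omega)$. The $C_{ab}$ are
entire and $K\ge0$, so the series converges locally uniformly for
$\operatorname{Re}z\ge0$. The identity therefore extends to $z=1$. There the last
factor is at most $d^p$ in modulus. Following Pul\'e \cite{Pul74} (see also
\cite[sec.\ 6.1]{GvH07}), we combine the sum over pairings and the integral over
the simplex into a single integral over $p$ unordered pairs of times. This gives
$$
	f(1)\le\exp\Big\{d\sum_{a,b}\int_{1>u>u'>0}|C_{ab}(u-u')|\,du\,du'\Big\}.
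$$
The integral of $e^{-\omega(u-u')}$ over this triangle is at most $1/2$ for
$\omega\ge0$. For $\omega=-x<0$ it equals $(e^x-1-x)/x^2\le e^x/\max(x,1)^2$, and the
factor $e^x$ is cancelled by the ratio $e^{-x}$ in (\ref{eq:double}). Thus
$f(1)\le e^{C\eta^2}\to1$.

By (\ref{eq:res}), $\int x^2(1+x^2)^{-1}\nu(dx)=O(\kappa^2)$. So $\nu$ converges
weakly to the unit mass at zero, and $\liminf f(1/2)\ge1$. It follows that
$$
	\|e^{-\check H/2}J-J\|_2^2=f(1)-2f(1/2)+1\to0 .
$$
Hence $\gamma^{1/2}-\varrho^{1/2}\to0$ in Hilbert-Schmidt norm, which implies
(\ref{eq:gibbs}).

\nparagraph{Step 6: energy windows}
We return to the original units and Hilbert space. By (\ref{eq:gibbs}) we may compute
the kernels of $\mathsf E_n$ in the state $\gamma_n$. Let $P_x$ be the
eigenprojections of $H$. For $X\in M_d$, the function $\tr(\gamma_nX^\dag X(t))$ is
the Fourier transform of
$$
	\nu_{n,X}=\sum_{x,y}\tr(\gamma_nP_xX^\dag P_yX)\,\delta_{y-x}.
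$$
By hypothesis these Fourier transforms converge to a continuous function. By
L\'evy's continuity theorem, the measures $\nu_{n,X}$ are tight.

Divide the energy axis into windows of length $\ell_n=\sqrt{\theta_n}$. Let
$\mathcal B$ be the algebra of bounded operators that commute with the spectral
projections of the windows, and let $\Phi$ be the block diagonal projection onto
$\mathcal B$. If the windows have a uniformly distributed offset, then $x$ and $y$ lie
in different windows with probability $\min(1,|x-y|/\ell_n)$. The mean of
$\tr(\gamma_n|X-\Phi(X)|^2)$ is therefore
$\int\min(1,|x|/\ell_n)\,\nu_{n,X}(dx)$, which tends to zero. Fix offsets for which
$\tr(\gamma_n|X-\Phi(X)|^2)\to0$ for all matrix units $X$.

Let $\tilde\gamma_n$ be the state that is constant on each window and gives it the
same weight as $\gamma_n$. The ratio of the two densities lies between
$e^{-\ell_n/\theta_n}$ and $e^{\ell_n/\theta_n}$, so we may replace $\gamma_n$ by
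$\tilde\gamma_n$. This state commutes with $H$ and with $\mathcal B$, and is a trace on
$\mathcal B$. For norm bounded sequences, write $A\approx B$ if
$\tr(\tilde\gamma_n|A-B|^2)\to0$. Then $X\approx\Phi(X)$ for $X\in M_d$. As $\Phi$ is
a contraction for this norm,
$$
	\Phi(XY)-\Phi(X)\Phi(Y)=\Phi\big(X(Y-\Phi(Y))\big)\approx0 .
$$
So the $y_{kl}=\Phi(e_{kl})$ are approximate matrix units in a tracial algebra, and
they can be corrected in the classical way \cite{MvN43}. Let $p_k$ be the spectral
projection of $\sum_jj\,y_{jj}$ for $(k-\frac12,k+\frac12)$; then $p_k\approx y_{kk}$.
Let $v_k$ be the partial isometry in the polar decomposition of $p_ky_{k1}p_1$; then
$v_k\approx y_{k1}$ and $p_1\ge v_k^\dag v_k\approx p_1$. The infimum $p$ of the
projections $v_k^\dag v_k$ also satisfies $p\approx p_1$. Hence
$\pi(e_{kl})=v_kp\,v_l^\dag$ defines a $*$-homomorphism $\pi:M_d\to\mathcal B$ with
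$\pi(X)\approx X$.

In $\tr(\tilde\gamma_nX_1(t_1)\cdots X_m(t_m))$ we now replace $X_i$ by $\pi(X_i)$,
one factor at a time, starting from the right. The factors already replaced lie in
$\mathcal B$, so they commute with $\tilde\gamma_n$ and can be moved to the front.
By the Cauchy-Schwarz inequality and the stationarity of $\tilde\gamma_n$, each
replacement has an error that tends to zero uniformly in the times. Finally, pass
to $\mathcal B\otimes M_d$ with the trace $\tilde\gamma_n\otimes\tau$ and the
Hamiltonian $H\otimes I$, and put
$$
	\tilde\pi(X)=\pi(X)\otimes I+(I-\pi(I))\otimes X\approx\pi(X)\otimes I .
$$
This is a unital $*$-homomorphism. Each nonempty window contributes to
$\mathcal B\otimes M_d$ a full matrix algebra with a unital copy of $M_d$, a
Hamiltonian, and the normalized trace. These data form an unpolarized finite
environment. The kernels of $\mathsf E_n$ are thus uniformly close to a convex
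combination of the kernels of such environments, and hence to those of a single
one. This proves the second part of the theorem.

\subsection{Proof of Theorem \ref{thm:class}}

Every sequence of temperatures has a subsequence that converges in $[0,\infty]$.
Necessity in the first statement therefore follows from Theorem \ref{thm:rigid}.
Sufficiency follows from Lemma \ref{lem:cont} and Theorem \ref{thm:one}.

Now consider a finite environment. It is regular, and its unitaries are Lipschitz in
norm. Suppose that its ordered kernels are limits of those of equilibrium baths. If
the temperatures have a bounded subsequence, Theorem \ref{thm:rigid} and Lemma
\ref{lem:bounded} show that a further subsequence of the baths converges to a
Gaussian environment with $S=0$, that is, to a closed system. The reduced dynamics
is then unitary. Otherwise the temperatures tend to infinity, and the baths are
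asymptotically equivalent to unpolarized finite environments. Both closed systems
and unpolarized finite environments have cyclic kernels and satisfy
$w(X,t)=\tau(X)$. This proves the third statement and, when all kernels converge,
necessity in the second.

Conversely, suppose that a finite environment has cyclic kernels. Let $\mathcal M$ be
the finite-dimensional $*$-algebra generated by the $X(t)$, $t\ge0$. The time
evolution maps $\mathcal M$ into itself, and hence onto itself. Derivations of
$\mathcal M$ are inner, so on $\mathcal M$ the evolution is generated by a Hamiltonian
in $\mathcal M$. By cyclicity the state is a trace on $\mathcal M$, and is thus a
convex combination of the normalized traces of its simple summands. Each summand is a
full matrix algebra containing a unital copy of $M_d$. The kernels are therefore a
convex combination of those of unpolarized finite environments, and Theorem
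\ref{thm:one} completes the proof.

\begin{thebibliography}{99}

\bibitem{AFL82}
L.~Accardi, A.~Frigerio, and J.~T.~Lewis, \emph{Quantum stochastic processes},
Publ. Res. Inst. Math. Sci. \textbf{18} (1982), 97--133.

\bibitem{AFLu90}
L.~Accardi, A.~Frigerio, and Y.~G.~Lu, \emph{The weak coupling limit as a quantum
functional central limit}, Comm. Math. Phys. \textbf{131} (1990), 537--570.

\bibitem{ALLV25}
B.~Alvarez, S.~Lill, D.~Lonigro, and J.~Valent\'in Mart\'in, \emph{Renormalization
of generalized spin-boson models with critical ultraviolet divergences},
arXiv:2508.00803.

\bibitem{AW63}
H.~Araki and E.~J.~Woods, \emph{Representations of the canonical commutation
relations describing a nonrelativistic infinite free Bose gas}, J. Math. Phys.
\textbf{4} (1963), 637--662.

\bibitem{CL83}
A.~O.~Caldeira and A.~J.~Leggett, \emph{Quantum tunnelling in a dissipative system},
Ann. Physics \textbf{149} (1983), 374--456.

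\bibitem{DJP03}
J.~Derezi\'nski, V.~Jak\v si\'c, and C.-A.~Pillet, \emph{Perturbation theory of
$W^*$-dynamics, Liouvilleans and KMS-states}, Rev. Math. Phys. \textbf{15} (2003),
447--489.

\bibitem{vE23}
F.~vom Ende, \emph{Finite-dimensional Stinespring curves can approximate any
dynamics}, arXiv:2306.03667.

\bibitem{FV63}
R.~P.~Feynman and F.~L.~Vernon, \emph{The theory of a general quantum system
interacting with a linear dissipative system}, Ann. Physics \textbf{24} (1963),
118--173.

\bibitem{FGL15}
P.~Friz, P.~Gassiat, and T.~Lyons, \emph{Physical Brownian motion in a magnetic field
as a rough path}, Trans. Amer. Math. Soc. \textbf{367} (2015), 7939--7955.

\bibitem{FO09}
P.~Friz and H.~Oberhauser, \emph{Non-standard approximations of the It\^o-map},
arXiv:0808.0337.

\bibitem{Fro73}
J.~Fr\"ohlich, \emph{On the infrared problem in a model of scalar electrons and
massless, scalar bosons}, Ann. Inst. H. Poincar\'e A \textbf{19} (1973), 1--103.

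\bibitem{GvH07}
J.~Gough and R.~van Handel, \emph{Singular perturbation of quantum stochastic
differential equations with coupling through an oscillator mode}, J. Stat. Phys.
\textbf{127} (2007), 575--607.

\bibitem{Hal17}
S.~M.~H.~Halataei, \emph{Oscillator bath simulation of the spin bath},
arXiv:1703.04592.

\bibitem{HLV25}
B.~Hinrichs, J.~Lampart, and J.~Valent\'in Mart\'in, \emph{Ultraviolet
renormalization of spin boson models I. Normal and 2-nilpotent interactions},
arXiv:2502.04876.

\bibitem{How74}
J.~S.~Howland, \emph{Stationary scattering theory for time-dependent Hamiltonians},
Math. Ann. \textbf{207} (1974), 315--335.

\bibitem{HC18}
C.-Y.~Hsieh and J.~Cao, \emph{A unified stochastic formulation of dissipative quantum
dynamics. II. Beyond linear response of spin baths}, arXiv:1701.05713.

\bibitem{HP}
R.~L.~Hudson and K.~R.~Parthasarathy, \emph{Quantum It\^o's formula and stochastic
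evolutions}, Comm. Math. Phys. \textbf{93} (1984), 301--323.

\bibitem{KOM20}
G.~Kato, M.~Owari, and K.~Maruyama, \emph{Algebra and Hilbert space structures
induced by quantum probes}, Ann. Physics \textbf{412} (2020), 168046.

\bibitem{KJ88}
J.~Kurzweil and J.~Jarn\'ik, \emph{Iterated Lie brackets in limit processes in
ordinary differential equations}, Results Math. \textbf{14} (1988), 125--137.

\bibitem{LE96}
C.~K.~Law and J.~H.~Eberly, \emph{Arbitrary control of a quantum electromagnetic
field}, Phys. Rev. Lett. \textbf{76} (1996), 1055--1058.

\bibitem{Mak99}
N.~Makri, \emph{The linear response approximation and its lowest order corrections:
an influence functional approach}, J. Phys. Chem. B \textbf{103} (1999), 2823--2829.

\bibitem{MvN43}
F.~J.~Murray and J.~von Neumann, \emph{On rings of operators. IV}, Ann. of Math.
\textbf{44} (1943), 716--808.

\bibitem{NPV16}
L.~M.~Norris, G.~A.~Paz-Silva, and L.~Viola, \emph{Qubit noise spectroscopy for
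non-Gaussian dephasing environments}, Phys. Rev. Lett. \textbf{116} (2016), 150503.

\bibitem{PS00}
N.~V.~Prokof'ev and P.~C.~E.~Stamp, \emph{Theory of the spin bath}, Rep. Prog. Phys.
\textbf{63} (2000), 669--726; arXiv:cond-mat/0001080.

\bibitem{Pul74}
J.~V.~Pul\'e, \emph{The Bloch equations}, Comm. Math. Phys. \textbf{38} (1974),
241--256.

\bibitem{SL91}
H.~J.~Sussmann and W.~Liu, \emph{Limits of highly oscillatory controls and the
approximation of general paths by admissible trajectories}, Proc. 30th IEEE Conf.
Decision and Control (1991), 437--442.

\end{thebibliography}

\end{document}
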